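# Radial components in rank one by taking adjoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levasseur proved that, for a representation of a reductive group with one-dimensional quotient, the radial components of the invariant differential operators form the spherical subalgebra of a rational Cherednik algebra. We give a short, elementary proof. The theorem is immediate for operators that do not lower degree, and the remaining operators are their adjoints for the Fischer inner product. The same argument gives the twisted rank one theorem of Bellamy, Levasseur, Nevins and Stafford.

## 1. The theorem and its history

Let $G$ be a complex reductive group, not necessarily connected, and let $V$ be a finite-dimensional representation such that
$$\mathbb C[V]^G=\mathbb C[f],\qquad f \text{ homogeneous of degree } n\ge 1.$$
Identify $\mathbb C[f]$ with $\mathbb C[z]$ by $f\mapsto z$, and put $\theta=z\partial_z$. Let $\mathcal D(V)$ be the algebra of differential operators on $V$ with polynomial coefficients. An invariant operator $D$ preserves $\mathbb C[f]$, and its restriction to $\mathbb C[f]$ is its *radial component* $\operatorname{rad}D$. Put
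$$R=\operatorname{rad}\bigl(\mathcal D(V)^G\bigr).$$

Let $W=\langle w\rangle$ be cyclic of order $n$. It acts on a variable $x$ by $w\cdot x=\zeta x$, where $\zeta$ is a primitive $n$th root of unity. Put $e_i=\frac1n\sum_{j=0}^{n-1}\zeta^{ij}w^j$ and $e=e_0$. For $k=(k_0,\dots,k_{n-1})\in\mathbb C^n$, the *rational Cherednik algebra* $H(k)$ is the subalgebra of $\mathbb C[x^{\pm1},\partial_x]\rtimes W$ generated by $x$, $w$ and
$$T=\partial_x+\frac nx\sum_{i=0}^{n-1}k_ie_i .$$
Its *spherical subalgebra* $eH(k)e$ acts on $\mathbb C[x^{\pm1}]^W=\mathbb C[z^{\pm1}]$, where $z=x^n$. Let $U(k)$ be the image of this action.

We shall see that both $R$ and $U(k)$ consist of differential operators in $z$. Such an operator is determined by its action on $\mathbb C[z]$, so the two algebras can be compared.

**Theorem 1.**

(a) *Up to a scalar there is a unique nonzero invariant operator $\Delta$ that has constant coefficients and is homogeneous of order $n$. It satisfies $\Delta f^{m+1}=b(m)f^m$ for all integers $m\ge0$, where*
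$$b(s)=c\prod_{i=0}^{n-1}(s+1+\lambda_i),\qquad c\neq0,\quad \lambda_0=0 .$$

(b) *If $k_i=\lambda_i+i/n$, then $R=U(k)\cong eH(k)e$.*

### Previous results

Part (a) goes back to Sato; see [Ki, Propositions 2.21 and 2.22]. Part (b) is the main theorem of Levasseur [Le, Theorem 3.9]. He takes $G$ to be the derived group of a connected reductive group, and observes in Remark 3.10 that any connected reductive $G$ will do. He identifies $\mathbb C[f]$ with $\mathbb C[z]$ by restricting to a Cartan line on which $f=x^n$, so his map $\operatorname{rad}$ is the one above.

The difficult inclusion is $R\subseteq U(k)$. Levasseur's proof of it has four stages.

1. He constructs an antilinear anti-automorphism of $\mathcal D(V)^G$ and shows, by an induction on commutators with $\Delta$, that it preserves $\ker(\operatorname{rad})$.
2. He deduces that $R$ and $U(k)$ have the same Ore localizations at $z$ and at $\operatorname{rad}\Delta$.
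3. He shows that $R$ is finite over $U(k)$. This uses a Gelfand–Kirillov dimension estimate, the Auslander–Gorenstein property of $U(k)$, and a maximality theorem for modules over such rings.
4. He concludes from the theorem that $U(k)$ is a maximal order.

For multiplicity free spaces there are other proofs, based on the structure theory of those spaces: see [Le, Theorem 4.11] and Rubenthaler [Ru]. Bellamy, Levasseur, Nevins and Stafford [BLNS] extend the theorem to disconnected groups and twisted radial components, as the basic case of their theory of polar representations. They describe their rank one treatment as following [Le], and our detailed comparison is with [Le].

### What is new

The statements in this paper are known, and the contribution is the proof. Levasseur's anti-automorphism is the adjoint for a positive definite inner product. This reduces stage 1 to a single line. Since the adjoint reverses degree, stages 2–4 can then be omitted altogether.

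Section 2 contains the whole of this argument. Section 3 proves the two standard facts that identify the parameters, so no lemma of [Le] is assumed. Beyond calculus and linear algebra, we use only Weyl's unitary trick: *a complex reductive group has a Zariski dense compact subgroup, and in any finite-dimensional representation this subgroup preserves a positive definite Hermitian form.* Section 4 gives two complements that are not needed for Theorem 1.

The inner product is due to Fischer [Fi] and Bargmann [Ba]. The idea of using the anti-automorphism in this problem is Levasseur's. The grading and the polynomials $p_D$ below appear in [Le] and [Ru]. The choice of a shortest vector in Section 3 is borrowed from Kempf and Ness [KN].

## 2. Generators of $R$

Choose a Zariski dense compact subgroup $K\subseteq G$, and coordinates $y_1,\dots,y_N$ on $V$ in which $K$ acts by unitary matrices. The groups $K$ and $G$ have the same invariants in $\mathbb C[V]$ and in $\mathcal D(V)$. For a polynomial $p$, write $\bar p$ for the polynomial with conjugate coefficients.

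Give $\mathbb C[V]$ the $K$-invariant inner product
$$\langle p,q\rangle=\pi^{-N}\int_{\mathbb C^N}p(y)\,\overline{q(y)}\,\exp(-|y|^2)\,dy .$$
The monomials are orthogonal and $\|y^\alpha\|^2=\alpha!$. Hence $y_i$ and $\partial_i$ are adjoint to each other. So every $D\in\mathcal D(V)$ has an adjoint $D^*\in\mathcal D(V)$, given by
$$(a\,y^\alpha\partial^\beta)^*=\bar a\,y^\beta\partial^\alpha\qquad(a\in\mathbb C).$$
Since $K$ acts unitarily, $D^*$ is invariant whenever $D$ is.

Grade $\mathcal D(V)$ by $\deg y_i=1$ and $\deg\partial_i=-1$. The group $G$ preserves degrees, and $*$ changes their sign. Put
$$\Delta=f^*=\bar f(\partial),\qquad \delta=\operatorname{rad}\Delta,\qquad E=\frac1n\sum_i y_i\partial_i .$$
The operator $E$ is invariant, $E^*=E$, and $\operatorname{rad}E=\theta$.

**Proposition 2.** *Let $D\in\mathcal D(V)^G$ be homogeneous of degree $d$. If $n\nmid d$, then $\operatorname{rad}D=0$. For $j\ge0$,*
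$$\operatorname{rad}D\in z^j\,\mathbb C[\theta]\ \text{ if } d=nj,\qquad \operatorname{rad}D\in\mathbb C[\theta]\,\delta^j\ \text{ if } d=-nj .$$
*Consequently $R$ is generated by $z$, $\theta$ and $\delta$.*

*Proof.* Fix $v\in V$ with $f(v)=1$. By the chain rule, $p_D(m)=(Df^m)(v)$ is a polynomial in $m$. Now $Df^m$ is invariant and homogeneous of degree $nm+d$. It is therefore zero if $n\nmid d$, and equal to $p_D(m)f^{m+d/n}$ if $n\mid d$. In the second case,
$$\operatorname{rad}D=z^{d/n}\,p_D(\theta).\tag{1}$$
This settles every case except $d=-nj<0$.

For that case, observe that for any invariant operator $P$,
$$\operatorname{rad}P=0\ \Longrightarrow\ \operatorname{rad}P^*=0.\tag{2}$$
Indeed, if $u\in\mathbb C[f]$, then $P^*u\in\mathbb C[f]$, and so $\|P^*u\|^2=\langle u,PP^*u\rangle=0$.

The operator $D^*$ has degree $nj>0$. By (1), with $q=p_{D^*}$,
$$\operatorname{rad}\bigl(D^*-f^jq(E)\bigr)=0.$$
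By (2), $\operatorname{rad}\bigl(D-\bar q(E)\Delta^j\bigr)=0$. That is, $\operatorname{rad}D=\bar q(\theta)\,\delta^j$.

Finally, every invariant operator is a sum of homogeneous invariant operators, and $z,\theta,\delta$ are the radial components of $f,E,\Delta$. ∎

## 3. Identifying the parameters

*Proof of Theorem 1(a).* Applying $*$ to $\mathbb C[V]^G=\mathbb C[f]$ shows that the invariant operators with constant coefficients form the algebra $\mathbb C[\Delta]$. This gives existence and uniqueness.

By (1), $\Delta f^{m+1}=b(m)f^m$ with $b(s)=p_\Delta(s+1)$. Also $p_\Delta(0)=0$, because $\Delta$ kills constants. It remains to show that $p_\Delta$ has degree $n$.

Let $v$ be any point with $f(v)=1$. By the chain rule, $p_\Delta(m)=(\bar f(\partial)f^m)(v)$ has degree at most $n$, and its coefficient of $m^n$ is
$$c=\bar f\bigl(\nabla f(v)\bigr),\qquad\text{where } \nabla f=(\partial_1f,\dots,\partial_Nf).$$
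Euler's identity $\sum_i v_i\,\partial_if(v)=n$ shows that the closed hypersurface $\{f=1\}$ is smooth. Take $v$ to be a point of it nearest to the origin. Then $v$ is orthogonal to the complex tangent space $\{u:\sum_i u_i\,\partial_if(v)=0\}$. Hence $\nabla f(v)=t\bar v$ for some $t\ne0$, and
$$c=t^n\bar f(\bar v)=t^n\ne0 .$$
This proves (a). ∎

In the notation of Theorem 1(a), formula (1) now reads
$$\delta=c\,z^{-1}\prod_{i=0}^{n-1}(\theta+\lambda_i).\tag{3}$$

**Lemma 3.** *For every $k\in\mathbb C^n$, the map $eH(k)e\to U(k)$ is an isomorphism, and $U(k)$ is generated by $z$, $\theta$ and*
$$Y=z^{-1}\prod_{i=0}^{n-1}\Bigl(\theta+k_i-\frac in\Bigr).$$

*Proof.* The idempotent $e_i$ fixes $x^p$ if $p\equiv-i\pmod n$ and kills it otherwise. Reading the indices of $k$ modulo $n$, we get
$$Tx^p=(p+nk_{-p})\,x^{p-1}.\tag{4}$$
Thus $x^n$, $xT$ and $T^n$ act on $\mathbb C[z^{\pm1}]$ as $z$, $n(\theta+k_0)$ and $n^nY$. So $z,\theta,Y\in U(k)$.

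We have $wx=\zeta xw$, $wT=\zeta^{-1}Tw$ and $we=e$. Therefore $eH(k)e$ is spanned by the elements $eue$, where $u$ is a word in $x$ and $T$. We show by induction on the length of $u$ that $eue$ acts as an element of the algebra generated by $z,\theta,Y$.

- Suppose $u=x^d$ or $u=T^d$. Then $eue$ acts as zero if $n\nmid d$, and as a power of $z$ or of $n^nY$ if $n\mid d$.
- Otherwise $u=u'hu''$ with $h=xT$ or $h=Tx$. The word $u''$ sends $z^m$ to a multiple of $x^{nm+d}$, where $d$ is independent of $m$. By (4), $h$ multiplies this monomial by $nm+\gamma$, where $\gamma$ is independent of $m$. So $eue$ acts as $(eu'u''e)\circ(n\theta+\gamma)$, and the word $u'u''$ is shorter.

For injectivity, write an element of $eH(k)e$ as $\sum_{d\in\mathbb Z}x^dq_d(x\partial_x)\,e$, with finitely many nonzero polynomials $q_d$. If it kills $x^{nm}$ for all $m\geq0$, then $q_d(nm)=0$ for all $d$ and all $m\ge0$. Hence every $q_d$ is zero. ∎

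*Proof of Theorem 1(b).* For $k_i=\lambda_i+i/n$, formula (3) says that $\delta=cY$. By Proposition 2 and Lemma 3, the algebras $R$ and $U(k)\cong eH(k)e$ have the same generators. ∎

## 4. Two complements

### The Bernstein–Sato polynomial

The Bernstein–Sato polynomial of $f$ is the monic generator of the ideal of all $B(s)\in\mathbb C[s]$ such that $P(s)f^{s+1}=B(s)f^s$ for some $P(s)\in\mathcal D(V)[s]$. Proposition 2 gives a quick proof of the following known fact; see [Gy, Corollary 2.5.10] and [Lő, Theorem 1.2].

**Corollary 4.** *The Bernstein–Sato polynomial of $f$ is $b(s)/c$.*

*Proof.* The identity $f^{-s}\Delta f^{s+1}=b(s)$ is polynomial in $s$ and holds for $s\in\mathbb N$. So $b$ lies in the ideal.

Conversely, suppose that $\sum_i s^iP_if^{s+1}=B(s)f^s$ with $P_i\in\mathcal D(V)$, and put $s=m\in\mathbb N$. These equations remain true if we average each $P_i$ over $K$ and keep only its component of degree $-n$. Proposition 2 then gives $\operatorname{rad}P_i=q_i(\theta)\delta$ for some polynomials $q_i$. Hence $B(m)=b(m)\sum_im^iq_i(m)$ for all $m\in\mathbb N$, and $b$ divides $B$. ∎

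### Twisted radial components

Let $f=f_1^{\mu_1}\cdots f_r^{\mu_r}$ be a factorization into $G$-semi-invariant polynomials, with all $\mu_i\ge1$. The $f_i$ are homogeneous, since they divide $f$. Put $\mu=(\mu_1,\dots,\mu_r)$, and for $a\in\mathbb C^r$ write $F^a=f_1^{a_1}\cdots f_r^{a_r}$.

The conjugate $F^{-a}DF^a$ is obtained from $D$ by the substitution
$$\partial_l\longmapsto\partial_l+\sum_i a_i\,\frac{\partial_lf_i}{f_i}.$$
This substitution preserves degrees. It also preserves invariance, because the forms $df_i/f_i$ are invariant. For invariant $D$, let $\operatorname{rad}_aD$ be the restriction of $F^{-a}DF^a$ to $\mathbb C[V][f^{-1}]^G=\mathbb C[z^{\pm1}]$. This is the twisted radial parts map of [BLNS], and we recover their description of its image in rank one.

**Theorem 5.** *For every $a\in\mathbb C^r$ there are complex numbers $\lambda_i(a)$ such that*
$$\operatorname{rad}_a\Delta=c\,z^{-1}\prod_{i=0}^{n-1}\bigl(\theta+\lambda_i(a)\bigr).$$
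*The image of $\operatorname{rad}_a$ is $U(k)$, where $k_i=\lambda_i(a)+i/n$.*

*Proof.* Let $D$ be invariant and homogeneous of degree $d$. The function $F^{-a}D(F^a)$ lies in $\mathbb C[f^{\pm1}]$ and is homogeneous of degree $d$. It is zero if $n\nmid d$. Otherwise it equals $P_D(a)f^{d/n}$, where $P_D$ is a polynomial in $a$ whose degree is at most the order of $D$. Since $F^af^m=F^{a+m\mu}$, we get $\operatorname{rad}_aD=0$ in the first case, and in the second
$$\operatorname{rad}_aD=z^{d/n}P_D(a+\theta\mu).\tag{5}$$
For $d\ge0$ this lies in the algebra generated by $z$ and $\theta$.

Now let $d=-nj<0$. For $a\in\mathbb N^r$ the function $F^a$ is a nonzero polynomial, and
$$P_D(a+j\mu)\,\|F^a\|^2=\langle DF^{a+j\mu},F^a\rangle=\langle F^{a+j\mu},D^*F^a\rangle=\overline{P_{D^*}}(a)\,\|F^{a+j\mu}\|^2 .$$
Apply this also to $\Delta^j$, whose adjoint $f^j$ has $P_{f^j}=1$. Comparing the two equations gives
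$$P_D(a+j\mu)=\overline{P_{D^*}}(a)\,P_{\Delta^j}(a+j\mu).$$
This polynomial identity holds on $\mathbb N^r$, hence on $\mathbb C^r$. So $P_{\Delta^j}$ divides $P_D$. By (5), $\operatorname{rad}_aD\in(\operatorname{rad}_a\Delta)^j\,\mathbb C[\theta]$ for every $a\in\mathbb C^r$.

We have $\operatorname{rad}_af=z$, and $\operatorname{rad}_aE-\theta$ is a constant. The image of $\operatorname{rad}_a$ is therefore generated by $z$, $\theta$ and $\operatorname{rad}_a\Delta$.

Since $\deg P_\Delta\le n$, the coefficient of $s^n$ in $P_\Delta(a+s\mu)$ does not depend on $a$. At $a=0$ it is $c$. With (5), this gives the stated form of $\operatorname{rad}_a\Delta$, and Lemma 3 completes the proof. ∎
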